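\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmaa}{Theorem A$'$}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\en}{{\operatorname{en}}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\RHom}{\mathbb{R}\!\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Tens}{\operatorname{T}\nolimits}
\newcommand{\oV}{\overline{V}}
\newcommand{\oQ}{\overline{Q}}

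\begin{document}

\title{Higher preprojective algebras, Hochschild cycles, and superpotentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grant and Iyama that the higher preprojective algebra of a Koszul $d$-hereditary algebra is the higher Jacobi algebra of a superpotential. The proof has the full generality of the original: the base is any separable algebra over any field, and only a weak Ext-vanishing condition is needed. We first observe that the preprojective algebra is defined over the original algebra by a single equation, which says that the superpotential is a Hochschild cycle. We then show that the Jacobi relations consist of this equation together with conditions which, under the Ext-vanishing, amount to the relations of the original algebra.
\end{abstract}

\maketitle

\section{Introduction}

Preprojective algebras have two classical definitions. Gelfand and Ponomarev \cite{gp} took the path algebra of the double of a quiver $Q$ and imposed the relation $\sum_{x\in Q_1}(xx^*-x^*x)$, while Baer, Geigle, and Lenzing \cite{bgl} built an algebra from the inverse Auslander--Reiten translation of $\F Q$. Ringel \cite{ri} and Crawley-Boevey \cite{cb} proved that the results agree.

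The second definition extends to a finite-dimensional algebra $\Lambda$ of any global dimension $d\geq1$, giving the higher preprojective algebra $\Pi=\Tens_\Lambda(\Ext^d_\Lambda(\Lambda^*,\Lambda))$ \cite{io,kel}. To extend the first, one needs generators and relations for $\Pi$. When $d=2$ they are supplied by a quiver with potential \cite{kel}. For arbitrary $d$, Grant and Iyama proved the following \cite[Theorem A]{gi}.

\begin{thma}[Corollary \ref{cor:hereditary}]
Let $\Lambda=\F Q/(R)$ be a Koszul $d$-hereditary algebra. There is a quiver $\oQ$, containing $Q$ and with the same vertices, and a superpotential $W$ of degree $d+1$ on $\oQ$ such that
\[\Pi\cong\F\oQ/(\partial_pW\mid p\text{ is a path of length }d-1\text{ in }\oQ).\]
\end{thma}

They deduce it from a more general statement \cite[Theorems 3.13 and 3.14]{gi}, in which quivers are replaced by bimodules over a separable algebra. The notation is explained in Section \ref{ss:superpotentials}.

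\begin{thmaa}[Theorems \ref{thm:modR} and \ref{thm:jacobi}]
Let $\Lambda=\Tens_S(V)/(R)$ be a finite-dimensional Koszul algebra of global dimension $d\geq1$ over a separable $\F$-algebra $S$, and let $W$ be its associated superpotential.
\begin{enumerate}[\rm(a)]
\item We have $\Pi\cong P_S^{d-1}(\oV,W)/(R)$.
\item If $\Ext^i_{\Lambda^\en}(\Lambda,\Lambda^\en)_{-i}=0$ for $2\leq i\leq d-1$, then $\Pi\cong P_S^{d-1}(\oV,W)$.
\end{enumerate}
\end{thmaa}

Our purpose is to give a simpler proof of these two theorems. The results of \cite{gi} on simple $\Pi$-modules and on quadratic duals are separate, and we do not treat them.

Thibault \cite{thi} independently obtained Theorem A for basic $d$-representation infinite algebras over an algebraically closed field of characteristic $0$; for Koszul Calabi--Yau algebras in general, see \cite{bsw}. Both \cite{gi} and \cite{thi} find the relations of $\Pi$ by computing the transpose of the last differential in the Koszul bimodule resolution. Thibault does so in a basis. Over a separable algebra, Grant and Iyama identify the transpose, compare it with the derivatives of $W$, and carry the resulting presentation to the tensor algebra \cite[Lemmas 2.1, 2.3, 3.7, 3.9--3.11 and Propositions 3.1, 3.2, 3.12]{gi}. For part (b) they dualize again, using left and right duals over $S$ and their compatibility with iterated derivatives.

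We avoid these computations by describing the morphisms out of $\Pi$ instead of its relations. A morphism $\Pi\to B$ is a morphism $\Lambda\to B$ together with a Hochschild class in $H_d(\Lambda,B)$. Such a class is a cycle obtained by evaluating $W$ in $B$, and its boundary is visibly given, up to sign, by the first two terms of the signed cyclic sum of $W$ (Proposition \ref{prop:universal}). This leads at once to (a). Part (b) then follows from the fact that a nonzero cochain of the lowest possible degree is never a coboundary (Lemma \ref{lem:extend}). No formula for a transposed differential is needed, and no one-sided dual occurs. The only substantial result we quote is the exactness of the Koszul complex.

The statements, and the definitions in Section \ref{ss:superpotentials}, are those of \cite{gi}. So is the division into (a) and (b), and Lemma \ref{lem:extend} is a dual form of the descending induction in the proof of \cite[Theorem 3.14]{gi}. The link between $\Ext^d_{\Lambda^\en}(\Lambda,\Lambda^\en)$ and top Hochschild homology is standard: it belongs with Van den Bergh's duality \cite{vdb}, and is discussed in connection with higher preprojective algebras in \cite[Section 4]{ar}. Keller \cite{kel2} and Yeung \cite{ye} use the Casimir element, of which $W$ is an instance, as a canonical homology class on Calabi--Yau completions. What we add is the use of this universal property to obtain the Jacobi presentation directly.

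\section{Preliminaries}

Throughout, $\F$ is a field, algebras are unital $\F$-algebras, $\F$ acts centrally on bimodules, and $(-)^*=\Hom_\F(-,\F)$. This section fixes notation and recalls standard facts.

\subsection{Bimodules}

Let $A$ be an algebra and $A^\en=A\otimes_\F A^\op$. An $A$-bimodule is a left $A^\en$-module by $(a\otimes b)m=amb$ and a right $A^\en$-module by $m(a\otimes b)=bma$. In particular the dual $X^\vee=\Hom_{A^\en}(X,A^\en)$ of a bimodule $X$ is again a bimodule.

Write $c(M)$ for the quotient of a bimodule $M$ by the span of all $am-ma$. Then $c(X\otimes_AM)=M\otimes_{A^\en}X$, and \emph{rotation} $x\otimes m\mapsto m\otimes x$ is an isomorphism $c(X\otimes_AM)\cong c(M\otimes_AX)$. There is a pairing
\[X^\vee\times c(X\otimes_AM)\to M,\qquad f\cdot(x\otimes m)=mf(x).\]
If $X$ is finitely generated projective over $A^\en$, choose a dual basis, that is, $x_j\in X$ and $f_j\in X^\vee$ with $x=\sum_jf_j(x)x_j$ for all $x$. The \emph{Casimir element} of $X$ is
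\[W_X=\sum\nolimits_jx_j\otimes f_j\in c(X\otimes_AX^\vee).\]

\begin{lemma}\label{lem:dual}
Let $X$ be a finitely generated projective $A^\en$-module and $M$ any $A^\en$-module.
\begin{enumerate}[\rm(a)]
\item The map $c(X\otimes_AM)\to\Hom_{A^\en}(X^\vee,M)$ sending $w$ to $(f\mapsto f\cdot w)$ is an isomorphism, natural in $X$ and $M$.
\item The following maps are bijective:
\begin{align*}
\Hom_{A^\en}(X^\vee,M)&\to c(X\otimes_AM),& g&\mapsto(1\otimes g)(W_X),\\
\Hom_{A^\en}(X,M)&\to c(M\otimes_AX^\vee),& g&\mapsto(g\otimes1)(W_X).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
The usual maps $M\otimes_{A^\en}X\to\Hom_{A^\en}(X^\vee,M)$ and $X^\vee\otimes_{A^\en}M\to\Hom_{A^\en}(X,M)$ are natural and are bijective for $X=A^\en$, hence for all $X$ as above. The first is the map in (a). Since $f=\sum_jf_jf(x_j)$ and $x=\sum_jf_j(x)x_j$, the maps in (b) are their inverses.
\end{proof}

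\subsection{Koszul algebras}

Let $S$ be a separable $\F$-algebra, so that $S$ and $S^\en$ are semisimple. From now on an undecorated $\otimes$ means $\otimes_S$, we write $U^i$ for the $i$th tensor power of an $S^\en$-module $U$, with $U^0=S$, and we write tensors as words. Inclusions of $S^\en$-modules split, so they remain injective after tensoring or applying $c$.

Let $V$ be a finite-dimensional $S^\en$-module and $R\subseteq V^2$ a submodule. Grade $\Lambda=\Tens_S(V)/(R)$ by placing $S$ in degree $0$ and $V$ in degree $1$. Put
\[K_0=S,\qquad K_1=V,\qquad K_i=\bigcap_{a+b=i-2}V^a\otimes R\otimes V^b\quad(i\geq2).\]
Thus $K_2=R$ and $K_{a+i+b}\subseteq V^a\otimes K_i\otimes V^b$. The projective $\Lambda^\en$-modules
\[P_i=\Lambda\otimes K_i\otimes\Lambda=\Lambda^\en\otimes_{S^\en}K_i\]
form a complex, whose differential $\delta_i:P_i\to P_{i-1}$ is the restriction of
\begin{equation}\label{eq:delta}
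\lambda\otimes v_1\cdots v_i\otimes\lambda'\mapsto\lambda v_1\otimes v_2\cdots v_i\otimes\lambda'+(-1)^i\lambda\otimes v_1\cdots v_{i-1}\otimes v_i\lambda'.
\end{equation}
Recall that $\Lambda$ is \emph{Koszul} if $S$ has a graded projective resolution over $\Lambda$ whose $i$th term is generated in degree $i$.

\begin{theorem}[{\cite[Theorem 9.2]{bk}}]\label{thm:koszul}
If $\Lambda$ is Koszul, then $P_\bullet$ is a projective resolution of the $\Lambda^\en$-module $\Lambda$.
\end{theorem}

This also follows by the graded Nakayama lemma from the exactness of the one-sided Koszul resolution $P_\bullet\otimes_\Lambda S\to S$ \cite[Theorem 2.6.1]{bgs}. The complex $S\otimes_\Lambda P_\bullet\otimes_\Lambda S$ has zero differential, so $K_i\cong\Tor_i^\Lambda(S,S)$. Note also that $\Ext^i_{\Lambda^\en}(\Lambda,\Lambda^\en)$ is graded: its degree $j$ part is computed by the maps $P_\bullet\to\Lambda^\en$ which raise degrees by $j$.

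\subsection{Higher preprojective algebras}

For the rest of the paper, $\Lambda=\Tens_S(V)/(R)$ is a finite-dimensional Koszul algebra of global dimension $d\geq1$. In particular $K_i=0$ for $i>d$.

\begin{definition}[{\cite{io,hio}}]\label{def:pi}
The \emph{higher preprojective algebra} of $\Lambda$ is $\Pi=\Tens_\Lambda(E)$, where $E=\Ext^d_\Lambda(\Lambda^*,\Lambda)$. We call $\Lambda$ \emph{$d$-hereditary} if $H^i(\nu_d^j(\Lambda))=0$ for all $j\in\Z$ and $i\notin d\Z$, where $\nu_d^{-1}$ is the autoequivalence $\RHom_\Lambda(\Lambda^*,-)[d]$ of the bounded derived category.
\end{definition}

The bimodule $E$ has the following well-known second description.

\begin{lemma}\label{lem:E}
For all $i$ we have $\Ext^i_\Lambda(\Lambda^*,\Lambda)\cong\Ext^i_{\Lambda^\en}(\Lambda,\Lambda^\en)$ as $\Lambda^\en$-modules.
\end{lemma}

\begin{proof}
The isomorphism $\Lambda^\en\to\Hom_\F(\Lambda^*,\Lambda)$ sending $\lambda\otimes\lambda'$ to $(\xi\mapsto\xi(\lambda')\lambda)$ respects both actions of $\Lambda^\en$. By adjunction, $\Hom_{\Lambda^\en}(P_\bullet,\Lambda^\en)\cong\Hom_\Lambda(P_\bullet\otimes_\Lambda\Lambda^*,\Lambda)$. The resolution $P_\bullet\to\Lambda$ splits as a complex of right modules, so $P_\bullet\otimes_\Lambda\Lambda^*$ is a projective resolution of $\Lambda^*$.
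\end{proof}

\section{Higher preprojective algebras as higher Jacobi algebras}

In this section we prove Theorems A and A$'$ by comparing the morphisms out of the Jacobi algebra with the morphisms out of $\Pi$.

\subsection{Superpotentials and higher Jacobi algebras}\label{ss:superpotentials}

We use the following notions from \cite[Definitions 3.4, 3.5, and 3.8]{gi}.

\begin{definition}
Let $U$ be a finite-dimensional $S^\en$-module. A \emph{superpotential of degree $\ell$} is an element $W\in c(U^\ell)$. Let $\rho$ be the rotation $x_1x_2\cdots x_\ell\mapsto x_2\cdots x_\ell x_1$ of $c(U^\ell)$, and put $\varphi=\sum_{j=0}^{\ell-1}(-1)^{(\ell-1)j}\rho^j$. For $0\leq k\leq\ell$, view $\varphi(W)$ as an element of $c(U^k\otimes U^{\ell-k})$. The \emph{$k$-Jacobi algebra} is
\[P^k_S(U,W)=\Tens_S(U)/\bigl(f\cdot\varphi(W)\mid f\in(U^k)^\vee\bigr).\]
\end{definition}

\begin{definition}
Put $\oV=V\oplus K_d^\vee$. The \emph{associated superpotential} of $\Lambda$ is the Casimir element, or coevaluation,
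\[W=W_{K_d}\in c(K_d\otimes K_d^\vee)\subseteq c(\oV^{d+1}).\]
\end{definition}

Suppressing a summation sign, we write $W=v_1\cdots v_d\,y$ with $v_j\in V$ and $y\in K_d^\vee$.

Let $h:\Tens_S(\oV)\to B$ be a morphism of algebras. It makes $B$ an $S^\en$-module, and applying $h$ to the last two letters of a word gives a map
\[\mu_h=1\otimes h:\ c(\oV^{d-1}\otimes\oV^2)\to c(\oV^{d-1}\otimes B).\]
We consider two conditions on $h$, the second of which is empty when $d=1$.
\begin{enumerate}[\rm(I)]
\item $\mu_h\bigl(W+(-1)^d\rho(W)\bigr)=0$.
\item Whenever $a+b=d-2$, the map $1\otimes h\otimes1:V^a\otimes V^2\otimes V^b\to V^a\otimes B\otimes V^b$ vanishes on $K_d$.
\end{enumerate}

\begin{lemma}\label{lem:jacobi}
The morphism $h$ factors through $P_S^{d-1}(\oV,W)$ if and only if it satisfies {\rm(I)} and {\rm(II)}.
\end{lemma}

\begin{proof}
We have $h(f\cdot\varphi(W))=f\cdot\mu_h(\varphi(W))$. So by Lemma \ref{lem:dual}(a), $h$ factors if and only if $\sum_{j=0}^d(-1)^{dj}\mu_h(\rho^j(W))=0$. The terms with $j=0,1$ lie in $c(V^{d-1}\otimes B)$, while for $2\leq j\leq d$
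\[\mu_h(\rho^j(W))=v_{j+1}\cdots v_d\,y\,v_1\cdots v_{j-2}\otimes h(v_{j-1}v_j)\in c(V^{d-j}\otimes K_d^\vee\otimes V^{j-2}\otimes B).\]
These $d$ subspaces form a direct sum in $c(\oV^{d-1}\otimes B)$, being distinguished by the presence and position of $K_d^\vee$. Hence $h$ factors if and only if (I) holds and $\mu_h(\rho^j(W))=0$ for $2\leq j\leq d$. Rotating $y$ back to the end turns $\mu_h(\rho^j(W))$ into $(g\otimes1)(W)$, where $g:K_d\to V^{j-2}\otimes B\otimes V^{d-j}$ is the map in (II). By Lemma \ref{lem:dual}(b), this is zero exactly when $g=0$.
\end{proof}

\subsection{The universal property of the higher preprojective algebra}

We now show that (I) is the equation of a Hochschild cycle, and that it defines $\Pi$ over $\Lambda$.

\begin{proposition}\label{prop:universal}
There is a bijection, natural in the algebra $B$, between algebra morphisms $\Pi\to B$ and algebra morphisms $h:\Tens_S(\oV)\to B$ satisfying $h(R)=0$ and {\rm(I)}.
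\end{proposition}

\begin{proof}
As $\Pi=\Tens_\Lambda(E)$, a morphism $\Pi\to B$ is an algebra morphism $u:\Lambda\to B$ together with an element of $\Hom_{\Lambda^\en}(E,B)$. By Lemma \ref{lem:E} we have an exact sequence $P_{d-1}^\vee\to P_d^\vee\to E\to0$, where the duals are taken over $\Lambda^\en$. Applying $\Hom_{\Lambda^\en}(-,B)$ and Lemma \ref{lem:dual}(a), we identify $\Hom_{\Lambda^\en}(E,B)$ with the kernel $H_d(\Lambda,B)$ of
\[1\otimes\delta_d:\ B\otimes_{\Lambda^\en}P_d\to B\otimes_{\Lambda^\en}P_{d-1}.\]
Here $B\otimes_{\Lambda^\en}P_i=B\otimes_{S^\en}K_i=c(K_i\otimes B)$, and by \eqref{eq:delta} this map is the restriction of
\[v_1\cdots v_d\otimes x\mapsto v_2\cdots v_d\otimes x\,u(v_1)+(-1)^dv_1\cdots v_{d-1}\otimes u(v_d)\,x.\]

By Lemma \ref{lem:dual}(b), each element of $c(K_d\otimes B)$ equals $(1\otimes g)(W)$ for a unique $g\in\Hom_{S^\en}(K_d^\vee,B)$. A pair $(u,g)$ is the same thing as an algebra morphism $h:\Tens_S(\oV)\to B$ with $h(R)=0$. The boundary of $(1\otimes g)(W)$, computed in $c(K_{d-1}\otimes B)\subseteq c(\oV^{d-1}\otimes B)$, is
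\[v_2\cdots v_d\otimes h(yv_1)+(-1)^dv_1\cdots v_{d-1}\otimes h(v_dy)=\mu_h\bigl(\rho(W)+(-1)^dW\bigr).\]
So $(1\otimes g)(W)$ is a cycle if and only if (I) holds. Each identification we made commutes with algebra morphisms $B\to B'$.
\end{proof}

\begin{theorem}\label{thm:modR}
There is an isomorphism of algebras $\Pi\cong P_S^{d-1}(\oV,W)/(R)$.
\end{theorem}

\begin{proof}
If $h(R)=0$ then (II) holds, because $K_d\subseteq V^a\otimes R\otimes V^b$. By Lemma \ref{lem:jacobi}, the morphisms from $P_S^{d-1}(\oV,W)/(R)$ to $B$ are therefore the $h$ satisfying $h(R)=0$ and (I). Now apply Proposition \ref{prop:universal} and the Yoneda lemma.
\end{proof}

\subsection{Recovering the original relations}

It remains to show that, under the Ext-vanishing condition, (II) implies $h(R)=0$. This is the case $i=2$ of the next lemma.

\begin{lemma}\label{lem:extend}
Assume that $\Ext^i_{\Lambda^\en}(\Lambda,\Lambda^\en)_{-i}=0$ for $2\leq i\leq d-1$. Let $2\leq i\leq d$ and let $g:K_i\to M$ be a nonzero morphism of $S^\en$-modules. Then there are $a,b\geq0$ with $a+b=d-i$ such that $1_{V^a}\otimes g\otimes1_{V^b}$ is nonzero on $K_d$.
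\end{lemma}

\begin{proof}
We use descending induction on $i$. There is nothing to prove for $i=d$, so let $i<d$. Since $S^\en$ is semisimple, $M$ embeds in a free module. After composing $g$ with a suitable map $M\to S^\en$, we may thus assume $M=S^\en$. Then
\[\hat g=1\otimes g\otimes1:\ P_i\to\Lambda\otimes S^\en\otimes\Lambda=\Lambda^\en\]
is a nonzero cochain of degree $-i$. It is not a coboundary: $P_{i-1}$ is generated in degree $i-1$ and $(\Lambda^\en)_{-1}=0$, so every map $P_{i-1}\to\Lambda^\en$ of degree $-i$ is zero. By our assumption, $\hat g$ is then not a cocycle. Hence for some $k\in K_{i+1}$ we have
\[0\neq\hat g\delta_{i+1}(1\otimes k\otimes1)=(1_V\otimes g)(k)\otimes1+(-1)^{i+1}\,1\otimes(g\otimes1_V)(k).\]
So one of $1_V\otimes g$ and $g\otimes1_V$ is nonzero on $K_{i+1}$, and the induction hypothesis applied to this map gives the claim.
\end{proof}

\begin{theorem}\label{thm:jacobi}
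If $\Ext^i_{\Lambda^\en}(\Lambda,\Lambda^\en)_{-i}=0$ for $2\leq i\leq d-1$, then there is an isomorphism of algebras $\Pi\cong P_S^{d-1}(\oV,W)$.
\end{theorem}

\begin{proof}
Let $h:\Tens_S(\oV)\to P_S^{d-1}(\oV,W)$ be the projection. By Theorem \ref{thm:modR} it suffices to show that $h(R)=0$. If $d=1$ then $R=K_2=0$. If $d\geq2$ then $h$ satisfies (II) by Lemma \ref{lem:jacobi}, so Lemma \ref{lem:extend} forces its restriction to $K_2=R$ to be zero.
\end{proof}

To state the result for quivers, suppose $S=\F Q_0$ and $V=\F Q_1$, with paths composed from left to right. Choose a basis $k_1,\ldots,k_r$ of $K_d$ such that each $k_j$ has a single source $s(k_j)$ and target $t(k_j)$, and form $\oQ$ by adding arrows $k_j^*:t(k_j)\to s(k_j)$ to $Q$. Identify $k_j^*$ with the element of $K_d^\vee$ sending $k_j$ to $e_{s(k_j)}\otimes e_{t(k_j)}$ and the other basis vectors to $0$. Then $\Tens_S(\oV)=\F\oQ$ and $W=\sum_jk_jk_j^*$. In the same way, the paths $p$ of length $d-1$ in $\oQ$ give a dual basis $\{p^\vee\}$ of $(\oV^{d-1})^\vee$. The derivative $\partial_pW=p^\vee\cdot\varphi(W)$ is obtained from $\varphi(W)$ by keeping the terms which begin with $p$ and deleting that initial $p$.

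\begin{corollary}\label{cor:hereditary}
If $\Lambda$ is $d$-hereditary, then $\Pi\cong P_S^{d-1}(\oV,W)$. If moreover $\Lambda=\F Q/(R)$, then $\Pi\cong\F\oQ/(\partial_pW)$, where $p$ runs over the paths of length $d-1$ in $\oQ$.
\end{corollary}

\begin{proof}
For $0<i<d$, Lemma \ref{lem:E} and Definition \ref{def:pi} give
\[\Ext^i_{\Lambda^\en}(\Lambda,\Lambda^\en)\cong\Ext^i_\Lambda(\Lambda^*,\Lambda)=H^{i-d}(\nu_d^{-1}(\Lambda))=0,\]
so Theorem \ref{thm:jacobi} applies.
\end{proof}

\begin{example}
(a) For $d=1$ and $\Lambda=\F Q$ we have $W=\sum_{x\in Q_1}xx^*$. Condition (I) says that $h$ kills $\sum_{x\in Q_1}(xx^*-x^*x)$, and we recover the presentation of Gelfand and Ponomarev.

(b) Following \cite[Example 3.15(a)]{gi}, let $Q=[1\xrightarrow{\alpha}2\xrightarrow{\beta}3\xrightarrow{\gamma}4]$ and $\Lambda=\F Q/(\alpha\beta,\beta\gamma)$, so $d=3$. There is one new arrow $\eta:4\to1$, we have $W=\alpha\beta\gamma\eta$, and
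\[\mu_h(\varphi(W))=\alpha\beta\otimes h(\gamma\eta)-\beta\gamma\otimes h(\eta\alpha)+\gamma\eta\otimes h(\alpha\beta)-\eta\alpha\otimes h(\beta\gamma).\]
The first two terms give (I), which imposes the new relations $\gamma\eta$ and $\eta\alpha$. The last two give (II), which imposes the relations of $\Lambda$.
\end{example}

\begin{remark}
(a) Under Proposition \ref{prop:universal}, the identity of $\Pi$ corresponds to a morphism $\Tens_S(\oV)\to\Pi$ which extends the projection $\Tens_S(V)\to\Lambda$ and sends $K_d^\vee$ into $E$. Our isomorphisms therefore respect the tensor grading of $\Pi$, if $S$ and $V$ are given degree $0$ and $K_d^\vee$ degree $1$.

(b) The proofs of Theorems \ref{thm:modR} and \ref{thm:jacobi} use the finite dimensionality of $\Lambda$ only through Lemma \ref{lem:E}. If one takes $E=\Ext^d_{\Lambda^\en}(\Lambda,\Lambda^\en)$ as the definition, they apply unchanged to every Koszul algebra $\Tens_S(V)/(R)$ of finite global dimension $d\geq1$ with $S$ separable and $V$ finite-dimensional.
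\end{remark}

\end{document}
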